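\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Elliptic classes which are not positive]{Hecke algebra characters,
border strips, and elliptic classes which are not positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 20F55, 05E10}
\keywords{Hecke algebra; Weyl group; positive conjugacy class; elliptic
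element; border strip tableau}

\begin{abstract}
To a conjugacy class in a Weyl group Lusztig attaches a polynomial in $q$,
the sum of the squares of the irreducible Hecke algebra characters at an
element of minimal length. The class is called positive if this polynomial
has no negative coefficient. Lusztig suggested that the class of cycle type
$(4)(8)\cdots(4k)$ in type $B_{k(k+1)}$ might be positive. We disprove
this: the class is not positive for any $k\ge 239433$, and the number of
negative coefficients tends to infinity with $k$. We also prove that in
types $B_n$ and $D_n$ the proportion of positive classes among the elliptic
ones tends to zero. In both cases we locate a power of $q$ to which only a
few characters contribute, and we calculate its coefficient.
\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a Weyl group with length function $\ell$, and let $H$ be its
Iwahori-Hecke algebra over $\bbQ(q^{1/2})$. It has a basis
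$\{T_w\}_{w\in W}$, with $T_uT_v=T_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and
$(T_s+1)(T_s-q)=0$ if $s$ is a simple reflection. For a conjugacy class
$C\subseteq W$, choose $w\in C$ of minimal length and set
\[
N_C(q):=\sum_{\chi}\chi(T_w)^2\in\bbZ[q],
\]
where $\chi$ varies over the irreducible characters of $H$. By a theorem of
Geck and Pfeiffer~\cite{GP}, each value $\chi(T_w)$ is independent of the
choice of $w$. The polynomial $N_C$ is the trace of the operator
$h\mapsto T_whT_{w^{-1}}$ on $H$, and $N_C(1)$ is the order of the
centralizer of $w$. Following Lusztig~\cite{L:positive}, a class
$C\ne\{1\}$ is called {\em positive} if $N_C\in\bbZ_{\ge0}[q]$.

The definition has a geometric background, explained in
\cite[\S5, \S7]{L:positive}. If $X_w$ is the Deligne-Lusztig variety for a
split finite reductive group $G^F$ with Weyl group $W$, then $N_C$ counts
the points of $G^F\backslash(X_w\times X_w)$. It has nonnegative
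coefficients whenever the even cohomology of $X_w$ is disjoint from the
dual of the odd cohomology.

Lusztig proved that the regular elliptic classes are positive. He also
listed the positive classes in the exceptional types and in types $B_5$ and
$B_6$, and found a number of them which are not regular. To extend the list
to all types $B_n$ and $D_n$ is one of the problems in~\cite{L:problems}.
On the evidence of type $B_6$, he suggested in \cite[\S4]{L:positive} that
the classes of cycle type $(4)(8)\cdots(4k)$ might form an infinite family
of positive classes. The main goal of this paper is to show that they do
not.

\subsection{Statement of results}
The Weyl group of type $B_n$ is the group of signed permutations of
$\{\pm1,\ldots,\pm n\}$. An element is {\em elliptic} if it fixes no
nonzero vector in the reflection representation, or equivalently if all its
cycles are negative. Let $n=k(k+1)$, and let $C_k$ be the class with
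negative cycles of lengths $2,4,\ldots,2k$. As permutations of $2n$
letters, its elements have cycle type $(4)(8)\cdots(4k)$. Their minimal
length is $\ell_k=k(k+1)(2k+1)/3$. The first two polynomials are
\[
\begin{split}
N_{C_1}&=q^4+2q^2+1;\\
N_{C_2}&=q^{20}+2q^{16}+4q^{14}+5q^{12}+8q^{10}+5q^8+4q^6+2q^4+1.
\end{split}
\]
We show that negative coefficients eventually appear.

\begin{theorem}\label{thm:main}
Let $r\ge26$ be an integer, let $m=r(r+1)-11$, and assume that
$k>(m+1)^2/2$. Then the coefficient of
\[
q^{\,2\ell_k-2km+\frac23(r^3-r)-28}
\]
in $N_{C_k}$ equals $-4$.
\end{theorem}

For $r=26$ we have $m=691$ and $(m+1)^2/2=239432$. For a fixed $k$,
distinct values of $r$ give distinct exponents; see~\eqref{E:window} below.
This settles Lusztig's suggestion in the negative.

\begin{corol}\label{cor:main}
The class of cycle type $(4)(8)\cdots(4k)$ is not positive for any
$k\ge239433$. The number of negative coefficients of $N_{C_k}$ tends to
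infinity with $k$.
\end{corol}

The same estimates apply to an elliptic class chosen at random. They show
that the abundance of positive classes in the tables of~\cite{L:positive}
does not persist in large rank. (An explicit criterion is given in
Theorem~\ref{thm:short}.)

\begin{theorem}\label{thm:rare}
In each of the types $B_n$ and $D_n$, the proportion of positive classes
among the elliptic classes tends to $0$ as $n\to\infty$.
\end{theorem}

We do not obtain the complete list asked for in~\cite{L:problems}, and we
do not determine the least $k$ for which $C_k$ fails to be positive.

\subsection{Outline of the proofs}
The character values are given by the Murnaghan-Nakayama rule of Halverson
and Ram~\cite{HR} and of Pfeiffer~\cite{Pf}, as signed sums over border
strip tableaux. It is easy to find characters $\chi$ such that
$\chi(T_w)^2$ has a negative coefficient. The difficulty is to show that
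this coefficient is not compensated by the squares of the other characters.

We sort the characters by their {\em level}, which is essentially the
number of boxes outside the longest row of the indexing bipartition. If the
number of cycles is large with respect to $m$, then a certain interval of
exponents is reached only by the characters of level $m$
(Proposition~\ref{prop:window}). We choose $m$ so that the lower end of the
range occupied by these characters is reached only by two hooks, each of
which has two tableaux there, of opposite signs
(Proposition~\ref{prop:bottom}). The cross terms in the two squares add up
to $-4$.

\section{Elliptic classes and characters of Hecke algebras}\label{s:char}
In this section we fix the notation and write $N_C$ as a sum over pairs of
tableaux. The material is known; our references are~\cite{GP}
and~\cite{HR}.

\subsection{Elements of minimal length}
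Let $s_0,s_1,\ldots,s_{n-1}$ be the simple reflections of $W(B_n)$, where
$s_0$ is the sign change of $1$. Fix integers
\[
1\le p_1\le p_2\le\cdots\le p_k,\qquad n_i:=p_1+\cdots+p_i,\qquad n_0=0,
\quad n_k=n,
\]
and let $C$ be the class with negative cycles of lengths $p_1,\ldots,p_k$.
Set $t_j:=s_j\cdots s_1s_0s_1\cdots s_j$ and
\begin{equation}\label{E:w}
w:=\prod_{i=1}^k t_{n_{i-1}}\,s_{n_{i-1}+1}\,s_{n_{i-1}+2}\cdots s_{n_i-1}.
\end{equation}
By \cite[\S3.4]{GP}, this expression is reduced and $w$ has minimal length
in $C$. Its length is $\ell(w)=\sum_i(n_{i-1}+n_i)$. The elliptic classes
of $W(D_n)$ are the classes $C$ with $k$ even. The element $w$ is again of
minimal length in its class, and its length in $W(D_n)$ is
$\ell(w)=\sum_i(n_{i-1}+n_i-1)$.

To treat both types together, consider the Hecke algebra of $W(B_n)$ with
generators $T_0,\ldots,T_{n-1}$ and quadratic relations
\[
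(T_0+1)(T_0-Q)=0;\qquad (T_j+1)(T_j-q)=0\quad(j\ge1).
\]
In type $B$ we take $Q=q$. In type $D$ we take $Q=1$, and then $H$ is the
subalgebra spanned by the $T_u$ with $u\in W(D_n)$; see \cite[\S10.4]{GP}.
For either value of $Q$, the irreducible characters $\chi^\lambda$ of the
full algebra are indexed by the bipartitions
$\lambda=(\lambda^+,\lambda^-)$ of $n$, and
\begin{equation}\label{E:N}
N_C=\kappa\sum_\lambda\chi^\lambda(T_w)^2,\qquad
\kappa:=\begin{cases}1&\text{in type }B;\\ 1/2&\text{in type }D.\end{cases}
\end{equation}
In type $B$ this is the definition. In type $D$, the characters
$\chi^{(\mu,\nu)}$ and $\chi^{(\nu,\mu)}$ have the same irreducible
restriction to $H$ if $\mu\ne\nu$. The restriction of $\chi^{(\mu,\mu)}$ is
a sum of two irreducible characters, exchanged by conjugation with $T_0$.
These two agree at $T_w$, because $s_0ws_0$ is also an element of minimal
length in $C$. Formula~\eqref{E:N} follows.

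\subsection{The Murnaghan-Nakayama rule}
Define the {\em content} of the box in row $i$ and column $j$ of a
bipartition by
\[
\ct:=\begin{cases}
j-i&\text{for a box of }\lambda^-\text{ in type }B;\\
j-i+1&\text{in all other cases.}
\end{cases}
\]
A {\em border strip} is a connected skew diagram without $2\times2$ blocks,
lying in one of the two components. Its contents are consecutive integers,
each occurring once. The sign of a strip which meets $b$ rows is
$(-1)^{b-1}$ in the first component, and $-(-1)^{b-1}$ in the second.

\begin{defin}\label{def:tableau}
A {\em tableau} $\tau$ of shape $\lambda$ is a chain of bipartitions
\[
\emptyset=\lambda^{(0)}\subset\lambda^{(1)}\subset\cdots\subset
\lambda^{(k)}=\lambda
\]
such that $\lambda^{(i)}/\lambda^{(i-1)}$ is a border strip with $p_i$
boxes. Its sign $\sgn(\tau)$ is the product of the signs of the strips. Let
$y_i$ be the largest content in the $i$-th strip. The {\em defect} of
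$\tau$ is
\[
D(\tau):=d_1+\cdots+d_k,\qquad d_i:=n_i-y_i.
\]
\end{defin}

The following is the rule of \cite{HR,Pf} for the element~\eqref{E:w}. To
fix the normalization we recall the proof of Halverson and Ram.

\begin{prop}\label{prop:MN}
In both types,
$\chi^\lambda(T_w)=q^{\ell(w)}\sum_\tau\sgn(\tau)\,q^{-D(\tau)}$, where the
sum is over the tableaux of shape $\lambda$.
\end{prop}

\begin{proof}
Let $L_{j+1}:=q^{-j}T_{t_j}$ be the Jucys-Murphy elements. For a box
$\square$ of $\lambda^\pm$, set $x_\square:=\pm Qq^{\ct(\square)-1}$. In
Hoefsmit's seminormal form (see \cite{HR} or \cite[\S10.1]{GP}), the module
with character $\chi^\lambda$ has a basis $v_t$ indexed by the standard
fillings $t$ of $\lambda$. If $t(j)$ is the box containing $j$, then
\[
L_jv_t=x_{t(j)}v_t;\qquad
T_jv_t=\frac{(q-1)\,x_{t(j+1)}}{x_{t(j+1)}-x_{t(j)}}\,v_t
+(\text{a multiple of }v_{s_jt})\quad(j\ge1),
\]
where $v_{s_jt}=0$ if $s_jt$ is not standard. By~\eqref{E:w},
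\[
T_w=\prod_{i=1}^k q^{n_{i-1}}L_{n_{i-1}+1}\,T_{n_{i-1}+1}\cdots T_{n_i-1}.
\]
Each $T_j$ appears at most once in this product, so every diagonal entry of
$T_w$ is the product of the corresponding diagonal entries of the factors.
Group the fillings according to the shapes $\lambda^{(i)}$ occupied by
$1,\ldots,n_i$. Then $\chi^\lambda(T_w)$ is the sum over all such chains of
$\prod_i q^{n_{i-1}}\Delta(\lambda^{(i)}/\lambda^{(i-1)})$, where for a
skew shape $\theta$ with $p$ boxes
\[
\Delta(\theta):=(q-1)^{p-1}\prod_{\square\in\theta}x_\square\cdot
\sum_t\prod_{j=1}^{p-1}\frac1{x_{t(j+1)}-x_{t(j)}},
\]
and $t$ varies over the standard fillings of $\theta$.

By Greene's identity~\cite{Gr}, the last sum vanishes if $\theta$ is
disconnected. If $\theta$ is connected, it equals
$\prod(x_d-x_a)/\prod(x_c-x_b)$. Here $(a,d)$ varies over the upper left
and lower right corners of the $2\times2$ blocks of $\theta$, and $(b,c)$
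over the pairs of boxes with $c$ immediately to the right of or below $b$.
Since $x_a=x_d$, only border strips contribute. In a border strip the pairs
$(b,c)$ are the pairs of boxes with consecutive contents. For such a pair,
$x_c-x_b=\pm(q-1)x_\square$, where $\square$ is the box of smaller content
and the sign is negative for vertical pairs. Hence $\Delta(\theta)$ is the
sign of the strip times $Qq^{y-1}$, with $y$ the largest content. Finally,
$\prod_i Qq^{n_{i-1}+y_i-1}=q^{\ell(w)-D(\tau)}$ in both types.
\end{proof}

Together with~\eqref{E:N}, this gives the formula used in the rest of the
paper:
\begin{equation}\label{E:pairs}
N_C=\kappa\sum_{(\tau,\tau')}\sgn(\tau)\sgn(\tau')\,
q^{2\ell(w)-D(\tau)-D(\tau')},
\end{equation}
where the sum is over the ordered pairs of tableaux of the same shape.

\begin{example}
Let $k=1$ in type $B_n$, so that $w$ is a Coxeter element. A tableau is a
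single hook. Its largest content is one of $1,\ldots,n$ in the first
component, and one of $0,\ldots,n-1$ in the second. Therefore
$N_C=q^{2n}+2q^{2n-2}+\cdots+2q^2+1$, in agreement with
\cite[\S6]{L:positive}.
\qede\end{example}

\section{Estimates for the defect}\label{s:defect}
In this section we compare the defect of a tableau with an invariant of its
shape. The results hold in both types, and for arbitrary
$p_1\le\cdots\le p_k$.

\subsection{The level of a bipartition}
Let $c_j$ be the number of boxes of content $j$ in a bipartition $\lambda$.
The diagonals of a Young diagram become weakly shorter away from the main
one, therefore
\begin{equation}\label{E:unimodal}
c_1\ge c_2\ge c_3\ge\cdots;\qquad c_0\ge c_{-1}\ge c_{-2}\ge\cdots.
\end{equation}
In particular, the contents which occur in $\lambda$ are the integers $j$
with $-\delta(\lambda)<j\le h(\lambda)$, for some
$h(\lambda),\delta(\lambda)\ge0$. We say that $j$ is {\em repeated} if
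$c_j\ge2$, and we let
$\omega(\lambda):=|\lambda|-h(\lambda)-\delta(\lambda)$ be the total number
of repetitions. The {\em level} of $\lambda$ is
\[
m(\lambda):=|\lambda|-h(\lambda)=\delta(\lambda)+\omega(\lambda).
\]
The next lemma is immediate from~\eqref{E:unimodal}.

\begin{lemma}\label{lemma:repeat}
(a) If $j\ge1$ is repeated in $\lambda$, then $m(\lambda)\ge j$.

(b) If $\omega(\lambda)>0$, then $0$ or $1$ is repeated in $\lambda$.
\end{lemma}

\subsection{The excess of a tableau}
Let $\tau$ be a tableau. Write $h_i,\delta_i,\omega_i,m_i$ for the
invariants of $\lambda^{(i)}$, and set
\[
a_i:=h_i-h_{i-1};\qquad u_i:=p_i-a_i=m_i-m_{i-1}.
\]
Then $0\le a_i\le p_i$, and the sequences $m_i$ and $\omega_i$ are weakly
increasing. We call the step $i$ {\em idle} if $a_i=0$. We always have
$y_i\le h_i$, with equality if $i$ is not idle. Thus
\begin{equation}\label{E:dm}
d_i\ge m_i\ge0\text{ for all }i,\qquad d_i=m_i\text{ if $i$ is not idle.}
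\end{equation}
The level of $\tau$ is the level $m_k$ of its shape, and the {\em excess}
of $\tau$ is
\[
E(\tau):=k\,m_k-D(\tau).
\]

\begin{prop}\label{prop:excess}
Let $z_i:=y_i+m_{i-1}$. Then $z_i\ge\omega_{i-1}\ge0$, and
\begin{equation}\label{E:excess}
E(\tau)=\sum_{i\text{ not idle}}(i-1)u_i
+\sum_{i\text{ idle}}\bigl((i-1)p_i-n_{i-1}+z_i\bigr).
\end{equation}
In particular, $D(\tau)\le k\,m_k$.
\end{prop}

\begin{proof}
If $y_i<-\delta_{i-1}$, then $\lambda^{(i)}$ has a box of content $y_i$ but
none of content $-\delta_{i-1}$, contradicting~\eqref{E:unimodal}. Hence
$z_i\ge m_{i-1}-\delta_{i-1}=\omega_{i-1}$.

If $i$ is idle, then $m_i=m_{i-1}+p_i$, so that $d_i=m_i+n_{i-1}-z_i$. By
this and~\eqref{E:dm},
\[
E(\tau)=\sum_{i=1}^k(m_k-m_i)-\sum_{i\text{ idle}}(n_{i-1}-z_i).
\]
The first sum equals $\sum_i(i-1)u_i$, and \eqref{E:excess} follows. All
its terms are nonnegative, since $n_{i-1}\le(i-1)p_i$.
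\end{proof}

The following lemma will provide the lower bounds for the defect.

\begin{lemma}\label{lemma:jump}
Assume that $u_j>0$. Then $d_j\ge n_{j-1}/2$. Further, $m_j\ge p_j$ if $j$
is idle, and $m_j\ge n_{j-1}/2$ if $j$ is not idle.
\end{lemma}

\begin{proof}
Let $j$ be idle. Then $m_j\ge u_j=p_j$. If $y_j\ge1$, then $y_j$ is
repeated in $\lambda^{(j)}$, because $y_j\le h_{j-1}$. By
Lemma~\ref{lemma:repeat}(a) and~\eqref{E:dm}, in all cases
$y_j\le m_j\le d_j$. Therefore $2d_j\ge d_j+y_j=n_j$.

If $j$ is not idle, then $0<a_j<p_j$, so the $j$-th strip has a box of
content $h_j-a_j=h_{j-1}$. This content is either $0$ or repeated in
$\lambda^{(j)}$, thus $m_j\ge h_{j-1}$. On the other hand,
$m_j\ge m_{j-1}=n_{j-1}-h_{j-1}$. Adding the two inequalities gives
$d_j=m_j\ge n_{j-1}/2$.
\end{proof}

\section{The classes of cycle type $(4)(8)\cdots(4k)$}\label{s:main}
In this section we prove Theorem~\ref{thm:main}. We work in type $B$, with
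$p_i=2i$ and $n_i=i(i+1)$. Fix $r\ge26$, set
\[
m:=r(r+1)-11;\qquad E_0:=\sum_{i=1}^r i(i-1)=\frac{r^3-r}3,
\]
and assume that $k>(m+1)^2/2$. Note that $m$ is odd, $k>r$, and
$14<E_0<k$.

\subsection{Separation of levels}
We first show that the tableaux of level different from $m$ avoid an
interval of defects.

\begin{prop}\label{prop:window}
Let $\tau$ be a tableau.

(a) If the level of $\tau$ is less than $m$, then $D(\tau)\le k(m-1)$.

(b) If the level of $\tau$ is greater than $m$, then $D(\tau)>km$.
\end{prop}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:excess}. For part (b), let $j$
be the first index such that $m_j>m$. Then $u_j>0$, and by~\eqref{E:dm} and
Lemma~\ref{lemma:jump},
\[
D(\tau)\ge\frac{j(j-1)}2+(k-j)\,m_j.
\]
Set $j_0:=(m+1)/2$. If $j\le j_0$, then
\[
D(\tau)\ge(k-j_0)(m+1)=km+k-\frac{(m+1)^2}2>km.
\]
If $j>j_0$, then $j\ge5$, so $n_{j-1}/2\ge2j$ and Lemma~\ref{lemma:jump}
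gives $m_j\ge2j$. Hence $D(\tau)\ge f(j)$, where
$f(x):=x(x-1)/2+2x(k-x)$. The function $f$ is concave. We have
$f(j_0)\ge(k-j_0)(m+1)>km$, and $f(k)=k(k-1)/2>km$ because $k>2m+1$.
Therefore $f(j)>km$.
\end{proof}

\subsection{Four tableaux of hook shape}
Let now $\tau$ be a tableau of level $m$. Denote by $S$ the set of steps
$i\le r$ which are not idle, and set
\[
U:=\sum_{i>r}u_i;\qquad g_i:=(i-1)(a_i-i)\quad(i\in S).
\]
Since $h_r=n_r-m_r$ and $m_r=m-U$, we have
\begin{equation}\label{E:sum}
\sum_{i\in S}a_i=h_r=11+U.
\end{equation}
The term of \eqref{E:excess} indexed by an idle step $i$ is $i(i-1)+z_i$.
The term indexed by $i\in S$ is $(i-1)(2i-a_i)=i(i-1)-g_i$. Thus
\begin{equation}\label{E:EE0}
E(\tau)-E_0=\sum_{i\text{ idle}}z_i-\sum_{i\in S}g_i+\sum_{i>r}e_i,
\end{equation}
where $e_i:=i(i-1)$ if $i$ is idle, and $e_i:=(i-1)u_i$ otherwise. The
inequality $4xy\le(x+y)^2$ gives
\begin{equation}\label{E:g}
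g_i\le\frac{(a_i-1)^2}4.
\end{equation}
We call $\tau$ {\em special} if $U=0$ and $\omega_k=0$.

\begin{lemma}\label{lemma:special}
There are exactly four special tableaux, two for each of the shapes
\begin{equation}\label{E:hooks}
\bigl((n-m,1^m),\emptyset\bigr);\qquad
\bigl(\emptyset,(n-m+1,1^{m-1})\bigr).
\end{equation}
The two special tableaux of either shape have opposite signs, and their
excesses are $E_0-20$ and $E_0-8$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the shape of a special tableau. No content is repeated, so
each component of $\lambda$ is a hook or is empty. Suppose that both are
nonempty. Then $\lambda^+$ has a box of content $1$ and $\lambda^-$ has one
of content $0$. This forces $\lambda^+$ to be a row and $\lambda^-$ to be a
column, hence $m=|\lambda^-|$. This is impossible, since $m$ is odd and all
strips have even size. Therefore $\lambda$ is one of the
shapes~\eqref{E:hooks}.

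In a tableau of either shape, each strip after the first one extends either
the arm of the hook, in which case $a_i=2i$, or its leg, in which case $i$
is idle and $z_i=0$. As $\sum_i a_i=n-m$ is odd, we have $a_1=1$. This
determines the first strip: it is the domino with contents $0$ and $1$. The
tableau is then determined by the set of steps which extend the arm. The
condition $U=0$ means that this set contains all $i>r$, and
then~\eqref{E:sum} reads $\sum_{i\in S\smallsetminus\{1\}}2i=10$. The
solutions are
\[
S=\{1,5\};\qquad S=\{1,2,3\},
\]
and each of them gives one tableau of each shape. For these tableaux
$g_i=i(i-1)$ for all $i\in S$, so by~\eqref{E:EE0} the excesses are
$E_0-20$ and $E_0-2-6$.

A strip in the arm meets one row, and a strip in the leg meets an even
number of rows. The numbers of strips in the leg differ by one for the two
choices of $S$, hence the signs are opposite.
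\end{proof}

\subsection{The remaining tableaux of level $m$}
The main estimate is the following.

\begin{prop}\label{prop:bottom}
If $\tau$ has level $m$ and is not special, then $E(\tau)\ge E_0-7$.
\end{prop}

\begin{proof}
Assume first that $U=0$, so that $\omega_k>0$. Let $j$ be the first index
with $\omega_j>0$. For $i>r$ we have $a_i=p_i$, so these steps create no
repetition, and $j\le r$. By Proposition~\ref{prop:excess}, $z_i\ge1$ for
every idle step $i>j$. By~\eqref{E:sum}, the numbers $a_i$ with $i\in S$
lie in $[1,11]$ and add up to $11$. On this interval
\[
\frac{(a-1)^2}4+1\le\frac52\,a;\qquad \frac{a^2}4+1\le3a,
\]
as one checks at the endpoints, the left-hand sides being convex. In
particular $g_i+1\le\frac52a_i$, by~\eqref{E:g}.

Suppose that $j$ is idle. Every content repeated in $\lambda^{(j)}$ occurs
in the $j$-th strip, so $y_j\ge0$ by Lemma~\ref{lemma:repeat}(b). Hence
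\[
z_j\ge m_{j-1}=n_{j-1}-h_{j-1}\ge\max\{0,\,j(j-1)-11\}\ge j-3.
\]
It follows from~\eqref{E:EE0} that
\[
E(\tau)-E_0\ge z_j+(r-j)-\sum_{i\in S}(g_i+1)\ge r-3-\frac{55}2\ge-7.
\]
Suppose instead that $j\in S$. Then
$g_j+j=(j-1)(a_j-j+1)+1\le a_j^2/4+1\le3a_j$, and
\[
E(\tau)-E_0\ge r-(g_j+j)-\sum_{i\in S\smallsetminus\{j\}}(g_i+1)
\ge r-33\ge-7.
\]

Assume next that $U>0$, and set $c:=(r-1)/2$. By~\eqref{E:sum}
and~\eqref{E:EE0},
\begin{equation}\label{E:split}
E(\tau)-E_0\ge\sum_{i>r}(e_i-cu_i)+\sum_{i\in S}(ca_i-g_i)-11c.
\end{equation}
We estimate the two sums in terms of residues modulo $2r$. For $i>r$, let
$v_i:=u_i-2r=2(i-r)$ if $i$ is idle, and $v_i:=u_i$ otherwise. Then
$V:=\sum_{i>r}v_i$ is a positive integer congruent to $U$ modulo $2r$. The
difference $e_i-cu_i$ equals $\frac i2v_i$ if $i$ is idle, and $(i-1-c)v_i$
otherwise. Therefore
\begin{equation}\label{E:first}
\sum_{i>r}(e_i-cu_i)\ge\frac{r+1}2\,V.
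\end{equation}

For an integer $x$, let $\|x\|$ be the minimum of $12$ and of the distance
from $x$ to $2r\bbZ$. This function is subadditive. We claim that
\begin{equation}\label{E:second}
ca_i-g_i\ge\frac{2r-13}4\,\|a_i\|\qquad(i\in S).
\end{equation}
Recall that $1\le a_i\le2i\le2r$. If $a_i=2r$, then $i=r$ and both sides
vanish. Otherwise $1\le\|a_i\|\le12$, and \eqref{E:g} gives
\[
4(ca_i-g_i)\ge a_i(2r-a_i)-1\ge\|a_i\|\,(2r-\|a_i\|)-1\ge(2r-13)\|a_i\|,
\]
which proves the claim. Since $\sum_{i\in S}a_i\equiv11+V$ modulo $2r$, the
inequalities \eqref{E:split}--\eqref{E:second} imply that
\[
E(\tau)-E_0\ge\frac{r+1}2\,V+\frac{2r-13}4\,\|11+V\|-\frac{11(r-1)}2.
\]
If $V\ge12$, the right-hand side is positive. If $1\le V\le11$, then
$12\le11+V\le r$, so $\|11+V\|=12$. The right-hand side is then at least
\[
\frac{r+1}2+3(2r-13)-\frac{11(r-1)}2=r-33\ge-7.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
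By~\eqref{E:pairs}, the coefficient in question is the signed number of
ordered pairs $(\tau,\tau')$ of tableaux of the same shape such that
$D(\tau)+D(\tau')=2km-2E_0+28$. Since $14<E_0<k$,
\begin{equation}\label{E:window}
2k(m-1)<2km-2E_0+28<2km.
\end{equation}
Proposition~\ref{prop:window} shows that the common shape has level $m$, so
the condition becomes
\[
E(\tau)+E(\tau')=2E_0-28.
\]
By Lemma~\ref{lemma:special} and Proposition~\ref{prop:bottom}, the
left-hand side is at least $2E_0-27$ unless both tableaux are special. For
special tableaux, equality holds exactly when $\tau\ne\tau'$. There are two
such ordered pairs for each of the two shapes~\eqref{E:hooks}, and each
pair contributes $-1$.
\end{proof}

\begin{remark}
The number $11$ in the definition of $m$ is $1+2\cdot5$. The role of $5$ is
that it can be written as a sum of distinct integers greater than $1$ with
both an odd and an even number of terms, namely as $5$ and as $2+3$.
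\qede\end{remark}

\section{Classes with short cycles}\label{s:short}
In this section we prove Theorem~\ref{thm:rare}. We return to arbitrary
cycle lengths $p_1\le\cdots\le p_k$, in either type. For a typical class, a
negative coefficient already arises from the tableaux of level $2$.

\begin{theorem}\label{thm:short}
Let $C$ be an elliptic class in type $B_n$ or $D_n$, with $k$ negative
cycles, of which $\alpha\ge7$ have length $1$ and $\beta\ge1$ have
length~$2$. Assume that at most $k/3$ of the cycles have length less
than~$6$. Then $C$ is not positive. More precisely:

(a) in type $B$, the coefficient of $q^{2\ell(w)-4k+\alpha+3}$ in $N_C$ is
$-2\alpha\beta$;

(b) in type $D$, the coefficient of $q^{2\ell(w)-4k+\alpha+6}$ in $N_C$ is
$-\alpha(\alpha-1)\beta$.
\end{theorem}

\begin{proof}
The hypotheses imply that $k\ge24$, and that $n_i\ge6i-5k/3$ for all $i$. A
tableau of level at most $1$ has defect at most $k$, by
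Proposition~\ref{prop:excess}. If the level of $\tau$ is at least $3$, let
$j$ be the first index with $m_j\ge3$. By~\eqref{E:dm} and
Lemma~\ref{lemma:jump},
\[
D(\tau)\ge\frac{n_{j-1}}2+3(k-j)\ge\frac{13k}6-3>2k.
\]
Both $4k-\alpha-3$ and $4k-\alpha-6$ lie strictly between $2k$ and $4k$.
Hence the pairs in \eqref{E:pairs} which contribute to our coefficient are
those of level $2$ such that $E(\tau)+E(\tau')$ equals $\alpha+3$ in
type~$B$, or $\alpha+6$ in type $D$.

Let $\tau$ have level $2$. The contents of its shape, listed with
multiplicity, are $1,\ldots,n-2$ and two more integers $x,x'$.
By~\eqref{E:unimodal}, $x+x'\le3$. There are two possibilities.

{\em First kind: $u_i=0$ for all $i>\alpha$.} The first $\alpha$ steps form
a standard filling of a shape with contents $1,\ldots,\alpha-2,x,x'$, and
the other strips extend its longest row. Then
\[
D(\tau)=(2\alpha-1-x-x')+2(k-\alpha),\qquad E(\tau)=1+x+x'\le4.
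\]

{\em Second kind: $u_j>0$ for some $j>\alpha$.} Since
$n_{j-1}/2\ge\alpha/2>2$, Lemma~\ref{lemma:jump} shows that $j$ is idle and
$p_j=2$. All other $u_i$ vanish. Thus all strips but the $j$-th lie in one
row, with contents $1,\ldots,n-2$, and the $j$-th strip is a domino with
contents $y-1$ and $y$, where $y=z_j\ge0$. By~\eqref{E:excess},
$E(\tau)=\alpha+y$. For each resulting shape there are $\beta$ choices
of~$j$.

A pair of tableaux of the first kind has total excess at most $8$, which is
less than $\alpha+3$. A pair of the second kind has total excess at least
$2\alpha$, which is greater than $\alpha+6$. A mixed pair has
$\{x,x'\}=\{y-1,y\}$, so its total excess is $\alpha+3y$. It remains to
count the mixed pairs with $y=1$ in type $B$, and with $y=2$ in type $D$.

In type $B$ the shapes with $y=1$ are $((n-2,2),\emptyset)$ and
$((n-2),(2))$. They have respectively $\alpha(\alpha-3)/2$ and
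$\binom\alpha2$ tableaux of the first kind, all of sign $+1$. Their
tableaux of the second kind have sign $+1$ and $-1$ respectively. The
coefficient is therefore
\[
2\beta\left(\frac{\alpha(\alpha-3)}2-\binom\alpha2\right)=-2\alpha\beta.
\]
In type $D$ the shapes with $y=2$ are $((n-2),(2))$ and $((2),(n-2))$.
Each contributes $-2\beta\binom\alpha2$, and $\kappa=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
Let $p(n)$ be the number of partitions of $n$, and choose one of them
uniformly at random. The probability that $\alpha\ge7$ and $\beta\ge1$ is
$p(n-9)/p(n)$, which tends to $1$ by the Hardy-Ramanujan formula. By a
theorem of Erd\H{o}s and Lehner~\cite{EL}, the number of parts divided by
$\sqrt n\log n$ converges in probability to a positive constant. By a
theorem of Fristedt~\cite{Fr}, the multiplicity of any fixed part divided
by $\sqrt n$ converges in distribution. Hence, with probability tending
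to~$1$, at most one third of the parts are less than $6$.

Thus all but $o(p(n))$ partitions satisfy the hypotheses of
Theorem~\ref{thm:short}, and the statement follows in type $B$. In type $D$
the elliptic classes correspond to the partitions with an even number of
parts. Adding or removing a part equal to $1$, while keeping the size
fixed, can be done by replacing two parts $1,1$ with one part $2$. This
replacement is injective and changes the parity of the number of parts, so
at least $(\frac12-o(1))\,p(n)$ partitions have an even number of parts.
The statement follows in this type as well.
\end{proof}

\end{document}
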